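\documentclass{elsart}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}
\begin{frontmatter}
\title{Optimal particle trapping in the wave-particle interaction by an arbitrarily weak signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The control of a Single-Pass Free Electron Laser is studied in the self-consistent model, with a control term acting on the wave alone. We prove that a signal of arbitrarily small amplitude brings the system arbitrarily close to any state allowed by Liouville's theorem. The method relies on an echo which reverses the free streaming of the particles while their bunching stays small. As a consequence, the {\it macro-particle} can be given the largest population that fits in the resonance, and the oscillations of the intensity can be made arbitrarily small for all later times, with the control switched off. The same signal applies to the $N$-body system for all large $N$.
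\end{abstract}

\begin{keyword}
Free Electron Laser \sep Hamiltonian dynamics \sep controllability \sep echo
\end{keyword}
\end{frontmatter}

\section*{Introduction}

In a Single-Pass Free Electron Laser (FEL), a relativistic electron beam crosses an undulator and amplifies a light wave. In the standard one-dimensional description \cite{bonifacio}, each electron moves in the pendulum potential of the wave, and the wave is driven by the bunching of the electrons.

At saturation, part of the beam gathers in a clump, the {\it macro-particle}, whose rotation makes the intensity oscillate. The rest forms a chaotic sea \cite{tennyson,antoniazzi}. For a cold resonant beam, the clump holds between one half and two thirds of the particles, depending on the criterion used, and the bunching factor is about $0.56$ \cite{antoniazzi,stab2}.

Bachelard {\it et al} \cite{source} enlarged the macro-particle by reconstructing invariant tori with the control theory of \cite{vittot}. Their result concerns a test particle in a prescribed field. The control term depends on the momentum, its size is set by the field oscillations, and it must be kept on. They left open the self-consistent problem and the stabilization of the laser signal. Later works \cite{stab1,stab2} reduced the oscillations numerically by tuning a perturbation of finite amplitude. In \cite{stab2}, as in the experiment of Dimonte and Malmberg \cite{dimonte}, this is done by destroying the macro-particle. Cascaded pre-bunchers \cite{hemsing,sudar} approach complete trapping, but rely on strong external lasers.

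On the mathematical side, Glass and Han-Kwan \cite{glass} controlled the Vlasov-Poisson system by a source of particles. The closest result is due to Kazandjian, Pozzoli and Sigalotti \cite{kps}. They proved that a potential $u_1(t)\cos\theta+u_2(t)\sin\theta$ steers a density of independent particles close to any of its rearrangements, in arbitrarily short time. Their controls are unbounded and there is no self-consistent field.

In this paper, we show that every rearrangement can be approached in the self-consistent system, by a control which is arbitrarily small and acts only on the wave. It may be switched on at any stage, including saturation. In particular, the beam can be led to its ground state in the sense of Gardner \cite{gardner,updike}, where it stays without further control. For a waterbag beam of half-width up to one, the macro-particle then contains an arbitrarily large fraction of the particles. The price is a long control time, for which we obtain no upper bound.

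The paper is organized as follows. Sec.~\ref{sec1} presents the model and the main theorem. In Sec.~\ref{sec2}, an arbitrary state is turned into a beam which hardly radiates. In Sec.~\ref{sec3}, such beams are rearranged at will. The consequences for trapping are derived in Sec.~\ref{sec4}.

\section{The self-consistent model}\label{sec1}

We add to the Hamiltonian of \cite{bonifacio} a term describing a signal $u(t)\in\mathbb C$ injected into the radiation mode:
\begin{equation*}
H=\sum_{j=1}^N\Big[\frac{p_j^2}{2}-2\sqrt{\frac IN}\cos(\theta_j+\phi)\Big]+2\sqrt{NI}\,{\rm Im}\big(u(t)e^{-i\phi}\big).
\end{equation*}
With $a=\sqrt{I/N}$ and $A=ae^{i\phi}$, the equations of motion read
\begin{equation}\label{eom}
\dot\theta=p,\qquad \dot p=-2\,{\rm Im}(Ae^{i\theta}),\qquad \dot A=-ib+u,\qquad b=\langle e^{-i\theta}\rangle .
\end{equation}
The average is taken over a probability distribution $f$ on the cylinder, transported by the first two equations. An empirical measure gives the $N$-body system, and a density gives the Vlasov-wave system. The energy and the momentum per particle,
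\begin{equation*}
h=\tfrac12\langle p^2\rangle-2\,{\rm Re}(A\bar b),\qquad P=\langle p\rangle-|A|^2,
\end{equation*}
obey $\dot h=-2\,{\rm Re}(u\bar b)$ and $\dot P=-2\,{\rm Re}(u\bar A)$.

Let $\mathcal D$ be the set of bounded probability densities with compact support, and let $\|f\|=\int(1+p^2)|f|$. Two densities are {\it equimeasurable} if, for each $c>0$, they exceed $c$ on sets of equal area. By Liouville's theorem, $f(t)$ remains equimeasurable with $f(0)$ under any control. Given $\eta>0$, a control is {\it admissible} if it is piecewise continuous and $|u|\le\eta$.

\begin{thm}\label{main}
Let $f_0,f_1\in\mathcal D$ be equimeasurable, let $A_0,A_1\in\mathbb C$, and let $\eta,\delta>0$. There exist a time $T$ and an admissible control such that the solution starting from $(f_0,A_0)$ satisfies
\begin{equation*}
\|f(T)-f_1\|+|A(T)-A_1|<\delta .
\end{equation*}
\end{thm}

We write $\Phi f$ for the transport of $f$ by a map $\Phi$, and $D_t(\theta,p)=(\theta+tp,p)$ for free streaming. Weak convergence is tested against bounded continuous functions. Four facts are used throughout.

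(i) {\it Prescribed field.} Any continuous, piecewise $C^1$ field $A(t)$ is realized by transporting the particles in it and setting $u=\dot A+ib$. This control is admissible if $|\dot A|+|b|\le\eta$.

(ii) {\it Time reversal.} If $(\theta,p,A,u)(t)$ solves (\ref{eom}), so does $(-\theta,p,\bar A,-\bar u)(-t)$.

(iii) {\it Area-preserving maps.} Let $f\in\mathcal D$, and let $\Phi_k,\Phi$ preserve area and change $p$ by uniformly bounded amounts. If $\Phi_k\to\Phi$ in $f$-probability, then $\|\Phi_kf-\Phi f\|\to0$. Indeed, these densities converge weakly, have the same $L^2$ norm, and are supported in one compact set.

(iv) {\it Continuity} (Dobrushin's argument \cite{dobrushin}). On a bounded time interval, the particle flows are uniformly Lipschitz, and the flows of two fields differ by at most $C\int_0^t|A-\tilde A|$. Hence $|b-\tilde b|\le Cd_0+C\int_0^t|A-\tilde A|$, where $d_0$ is the bounded-Lipschitz distance of the initial distributions. By Gronwall's lemma, fields and flows converge uniformly when the initial data converge weakly and the controls converge uniformly. Thus the dynamics propagates weak convergence, convergence in the quadratic Wasserstein distance $d_W$ and, by (iii), convergence in norm to an element of $\mathcal D$.

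The proof of Theorem \ref{main} passes through beams for which
\begin{equation*}
q(f)=\sup_{t\in\mathbb R}|b(D_tf)|=\sup_{t\in\mathbb R}\Big|\int f\,e^{-i(\theta+pt)}\Big|
\end{equation*}
is small. We call them {\it quiet}. The quantity $q$ is invariant under $D_t$ and under $\theta\to-\theta$. It vanishes if $f$ does not depend on $\theta$, and $|q(f)-q(g)|\le\|f-g\|_{L^1}$.

\section{Reduction to a quiet beam}\label{sec2}

\begin{prop}\label{quiet}
For any $(f_0,A_0)\in\mathcal D\times\mathbb C$ and $\eta,\epsilon>0$, an admissible control leads to a state $(f,0)$ with $q(f)<\epsilon$.
\end{prop}

\begin{pf}
Let $\kappa=\sup f_0$, and let $\mathcal R$ be the weak closure of the set of states reachable from $(f_0,A_0)$. Its densities are bounded by $\kappa$. By (iv), it is invariant under admissible controls. We first find in $\mathcal R$ a state $(\rho,0)$ with $\rho$ independent of $\theta$, and then return to the states actually reached.

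{\it Step 1: locking the wave.} For a velocity $v>0$ to be fixed below, set
\begin{equation*}
V=h-vP+\tfrac12v^2=\tfrac12\langle(p-v)^2\rangle+v|A|^2-2\,{\rm Re}(A\bar b).
\end{equation*}
The feedback $u=-g(vA-b)$ with $g>0$, of Jurdjevic-Quinn type \cite{jq}, gives $\dot V=-2g|vA-b|^2$. Therefore $|A|$ and $\langle p^2\rangle$ are bounded, independently of $g$, and the control is admissible for small $g$. The function $vA-b$ is square integrable and Lipschitz, so it tends to zero. By (iv), any limit point of the trajectory is a state of $\mathcal R$ whose uncontrolled evolution satisfies $b=vA$. Its field has phase $\phi(0)-vt$ and a constant amplitude $a\le1/v$.

{\it Step 2: phase mixing.} The particles now follow a pendulum in the variables $\psi=\theta+\phi$ and $p-v$. Label its rotating orbits by the action $J=\frac1{2\pi}\int_0^{2\pi}(p-v)\,d\psi$, and put $d=\eta/(32\pi\kappa)$. We choose $v$ so large that, for all amplitudes up to $1/v$, there is a rotating orbit for each $|J|\ge d/2$, on which the time average of $e^{-i\psi}$ has modulus at most $\eta/8$. This is possible because the motion tends to uniform rotation as the amplitude goes to zero.

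The region between the orbits $J=\pm d$ has area $4\pi d$, hence mass at most $\eta/8$. Outside it, the frequency has a nonzero derivative in $J$. By the Riemann-Lebesgue lemma, the density there converges weakly to its average over the orbits. Passing to a limit point, we obtain a state of $\mathcal R$ with $b=vA$ and
\begin{equation*}
f=F(J)+r,\qquad r\ge0,\qquad \textstyle\int r\le\eta/4 .
\end{equation*}
Here $F\geq0$ has compact support in $|J|\ge d$, its tail having been included in $r$. In particular $va=|b|\le3\eta/8$.

{\it Step 3: switching the wave off.} Prescribe the field $(1-t/L)A(0)e^{-ivt}$ on $[0,L]$. The rotating orbits under consideration stay away from the separatrix. By the adiabatic theorem \cite[\S52]{arnold}, their action changes by $O(1/L)$, uniformly on compact sets. Approximating $F$ in $L^1$ by continuous functions, we see that this part of the density stays within $o(1)$ of $F(J)$ in $L^1$ as $L\to\infty$, where $J$ is now the instantaneous action. Hence
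\begin{equation*}
|\dot A|+|b|\le a/L+va+3\eta/8+o(1)<\eta
\end{equation*}
for large $L$. At the end $A=0$ and $J=p-v$, so that $q(f)\le\eta/4+o(1)<\eta$. We may then hold $A=0$ forever. The density converges weakly to its average $\rho$ over $\theta$, and $(\rho,0)\in\mathcal R$.

{\it Step 4: removing hidden echoes.} Take reachable states converging weakly to $(\rho,0)$. Bringing their fields linearly to zero in unit time, which is eventually admissible, we obtain reachable states $(f_n,0)$ with $f_n\to\rho$ weakly. This does not yet bound $q(f_n)$, since fine structures may refocus at large times.

Choose a strip $Q=\{|p|\le R\}$ carrying all but $\epsilon/4$ of the mass of every $f_n$, and an integer $m>32\kappa|Q|/\epsilon^2$. Let $\chi\not\equiv0$ be smooth and supported in $(0,1)$. For $j=1,\dots,m$, let $\Psi_j=(\theta_j,p_j)$ be the time-one map in the field $A=j\alpha\chi(t)$. For small $\alpha>0$ and large $n$, these pulses are admissible from $(f_n,0)$, and $\|\Psi_j\rho-\rho\|_{L^1}<\epsilon/4$. Moreover,
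\begin{equation*}
\frac{\partial(p_j,p_k)}{\partial(\theta,p)}=-2\alpha(j-k)\,{\rm Re}\Big(e^{i\theta}\!\int\chi(t)e^{ipt}dt\Big)+O(\alpha^2).
\end{equation*}
Fix a small $\alpha$. For $j\ne k$, this Jacobian is real analytic and not identically zero, so it is nonzero almost everywhere. The map $(p_j,p_k)$ therefore sends integrable densities to integrable densities. Set $e_{j,t}=e^{-i(\theta_j+tp_j)}$. The Riemann-Lebesgue lemma in the plane gives
\begin{equation*}
\beta(L)=\max_{j\ne k}\ \sup_{|t|,|t'|\ge L}\Big|\int_Qe_{j,t}\,\bar e_{k,t'}\Big|\longrightarrow0\qquad(L\to\infty).
\end{equation*}
Fix $L$ with $\kappa\beta(L)<\epsilon^2/32$.

Suppose that for every $j$ there is a time $t_j$ with $|t_j|\ge L$ and $|\int f_ne_{j,t_j}|\ge\epsilon/2$. For suitable unit complex numbers $z_j$, the Cauchy-Schwarz inequality yields
\begin{equation*}
\Big(\frac{m\epsilon}4\Big)^2\le\Big|\int_Qf_n\sum_jz_je_{j,t_j}\Big|^2\le\kappa\big(m|Q|+m^2\beta(L)\big)<\frac{m^2\epsilon^2}{16},
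\end{equation*}
a contradiction. So for each $n$, some $j$ has $|b(D_t\Psi_jf_n)|<\epsilon/2$ for all $|t|\ge L$. For $|t|\le L$, this bunching converges uniformly to that of $D_t\Psi_j\rho$, whose modulus is below $\epsilon/4$. Thus $q(\Psi_jf_n)<\epsilon$ for large $n$ and a suitable $j$. \qed
\end{pf}

\section{Hamiltonian control of a quiet beam}\label{sec3}

In this section the field is prescribed, as in (i). For $f,g\in\mathcal D$, we write $f\leadsto g$ if $f$ can be transported arbitrarily close to $g$ in norm by fields which vanish at both ends and satisfy $\sup(|\dot A|+|b|)<\eta$. This relation is closed in $g$. It is also transitive: in a given field, a perturbation of the initial density changes $b$ by at most its $L^1$ norm, and is propagated continuously in norm. We set
\begin{equation*}
\mathcal Q=\{f\in\mathcal D:\ q(f)<\eta/2\}.
\end{equation*}
Clearly $f\leadsto D_tf$ for $f\in\mathcal Q$ and $t>0$. The main difficulty is to obtain $t<0$. First, we show that a weak wave can deliver a small kick of any shape, although it contains a single spatial harmonic.

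\begin{lem}\label{kick}
Let $S(\theta)$ be a real trigonometric polynomial with zero mean, and let $R,\delta>0$. For small $\varepsilon>0$, there is a smooth field supported in $|t|\le\varepsilon^{-1/2}$, with
\begin{equation}\label{small}
\sup|\dot A|+\int(1+|t|)|A|\,dt\longrightarrow0\qquad(\varepsilon\to0),
\end{equation}
such that a particle arriving along $\theta_0+pt$, with $|p|\le R$, leaves with a momentum $p_+$ satisfying $|p_+-p-\varepsilon S(\theta_0)|\le\delta\varepsilon$.
\end{lem}

\begin{pf}
Write $S=\sum_{n=1}^K(s_ne^{in\theta}+{\rm c.c.})$. Choose rationally independent frequencies $\Omega_2,\dots,\Omega_K>0$. Let $\gamma(t)=\int\hat\gamma(\omega)e^{i\omega t}d\omega$, where $\hat\gamma\ge0$ is smooth, supported in $[-\omega_0,\omega_0]$, and positive at $0$. We take
\begin{equation*}
A=\gamma(t)\Big[\alpha_1+\sum_{n=2}^K\alpha_n\big(e^{i\Omega_nt}+e^{-i(n-1)\Omega_nt}\big)\Big],\qquad\alpha_n=\varepsilon^{1/n}a_n .
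\end{equation*}
Call $0$, $\Omega_n$ and $-(n-1)\Omega_n$ the carriers. Fix $\omega_0$ so small that every nonzero signed sum of at most $K$ carriers exceeds $2K\omega_0$ in modulus, and assume for now that $|p|\le\omega_0$.

The deviation $\xi=\theta-\theta_0-pt$ solves
\begin{equation*}
\ddot\xi=iAe^{i(\theta_0+pt)}e^{i\xi}+{\rm c.c.},\qquad\xi(-\infty)=\dot\xi(-\infty)=0 .
\end{equation*}
Since $\gamma$ decreases rapidly, the kick $\Delta p=\int\ddot\xi\,dt$ is a smooth function of the $\alpha_n$, uniformly in $\theta_0$ and $p$. We expand it to order $K$, with remainder $O(\varepsilon^{1+1/K})$.

A term of order $m\le K$ in $\ddot\xi$ is built, by products and double integrations, from $m$ factors $\alpha_n\gamma(t)e^{i(\theta_0+(p+\nu)t)}$ or their conjugates, where $\nu$ is a carrier. Its time spectrum lies within $2m\omega_0$ of the signed sum of its carriers. Its integral vanishes unless this sum is zero. Let $\ell_n$ and $\ell_n'$ count the factors with carriers $\Omega_n$ and $-(n-1)\Omega_n$, conjugate factors being counted negatively. The sum is zero exactly when $\ell_n=(n-1)\ell_n'$ for all $n\ge2$.

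If all $\ell_n'$ vanish and $\alpha_1$ is absent, such a term does not depend on $\theta_0$. Otherwise it contains $\alpha_1$, or at least $n$ factors of index $n$ for some $n\ge2$. It is then $o(\varepsilon)$, unless its monomial is $\alpha_n^n$ or $\bar\alpha_n^n$ for some $n\ge1$. Hence
\begin{equation*}
\Delta p=c_0(p,\varepsilon)+\varepsilon\sum_{n=1}^K\big(c_n(p)a_n^ne^{in\theta_0}+{\rm c.c.}\big)+o(\varepsilon),
\end{equation*}
with continuous coefficients $c_n$.

Let $\theta_++p_+t$ be the outgoing line. The map $(\theta_0,p)\mapsto(\theta_+,p_+)$ is generated by a Hamiltonian periodic in $\theta$, so $\oint\Delta p\,d\theta_+=0$ along each circle of constant $p$. As $\partial\theta_+/\partial\theta_0=1+o(1)$, this forces $c_0=o(\varepsilon)$.

Next, $c_n(0)\ne0$. Indeed, at $p=0$ the terms without conjugate factors are those of the equation $\ddot Y=-Ae^{i\theta_0}e^Y$, with $Y=i\xi$. Consider the powers of $\alpha_ne^{i\theta_0}$. Below order $n$, their spectra avoid zero, and solving for $Y$ multiplies the Fourier transform of $Ae^{i\theta_0}e^Y$ by $\omega^{-2}>0$. By induction, all these transforms are nonnegative. At order $n$, the transform at $\omega=0$ is positive, because $n-1$ carriers $\Omega_n$ and one carrier $-(n-1)\Omega_n$ add up to zero. This value is $c_n(0)/(2\pi i)$. Similarly $c_1(0)=2\pi i\hat\gamma(0)$.

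Choose $a_n$ with $c_n(0)a_n^n=s_n$. The required estimate then holds, with $\delta/2$, on some interval $|p|\le p_0$. Replacing $A(t)$ by $\tau^{-2}A(t/\tau)$ divides all momenta by $\tau$. We take $\tau=p_0/R$ and replace $\varepsilon$ by $\tau\varepsilon$. Finally, a smooth cutoff at $|t|=\varepsilon^{-1/2}$ changes the kick by less than any power of $\varepsilon$. \qed
\end{pf}

By (\ref{small}), the trajectory stays uniformly within $o(1)$ of $\theta_0+pt$ for $t\le0$ and of $\theta_0+p_+t$ for $t\ge0$. Two such kicks now produce an echo. The mechanism is that of the plasma echo \cite{gould}, but a sawtooth profile makes the refocusing complete.

\begin{lem}\label{echo}
If $f\in\mathcal Q$ and $s>0$, then $f\leadsto D_{-s}f$.
\end{lem}

\begin{pf}
Let $\sigma(\theta)$ be the representative of $\theta$ in $(-\pi,\pi]$, and let $T$ be large. Consider first ideal kicks $p\to p-3\sigma(\theta)/T$ at times $T$ and $2T$. Put $y=Tp$, where $(\theta,p)$ is the initial point. The ideal phase $\Theta(t)$ equals $\theta+pt$ on $[0,T]$ and, for $0\le x\le1$,
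\begin{align*}
\Theta(T+xT)&=\theta_1+x\big(y-3\sigma(\theta_1)\big),\\
\Theta(2T+xT)&=\theta_2+x\big(y-3\sigma(\theta_1)-3\sigma(\theta_2)\big),
\end{align*}
where $\theta_j=\Theta(jT)$. Modulo $2\pi$,
\begin{equation}\label{refocus}
\theta_1=\theta+y,\qquad\theta_2=-2\theta-y,\qquad\theta_3=\theta .
\end{equation}
At time $3T-s$, the particle is therefore at $(\theta-sp,p)$, up to $O(1/T)$.

We claim that
\begin{equation}\label{noburst}
\limsup_{T\to\infty}\ \sup_{0\le t\le3T}\Big|\int fe^{-i\Theta(t)}\Big|\le q(f).
\end{equation}
This is clear on $[0,T]$. For the rest, it suffices to consider sequences along which $t/T$ converges. If the limit is an integer $j\in\{1,2,3\}$, then $\Theta(t)=\theta_j+p(t-jT)+o(1)$. By (\ref{refocus}), the integral is bounded by $q(f)+o(1)$ for $j=1,3$. For $j=2$ it tends to zero, being a Fourier coefficient of $f$ at a frequency of order $T$ in $p$.

Otherwise $x\to x_0\in(0,1)$, and $e^{-i\Theta}=e^{-ixTp}w(\theta,Tp)+o(1)$, where $w$ is bounded and $2\pi$-periodic in both arguments. Since $f\in\mathcal D$, we have $\int f|w(\theta,Tp)|\le C\|w\|_{L^1(\mathbb T^2)}$ for every periodic $w$ and $T\ge1$. We may thus replace $w$ by a trigonometric polynomial. Each of its terms gives a Fourier coefficient of $f$ at a frequency $(n-x)T$, with $n$ an integer, and this tends to zero. This proves (\ref{noburst}).

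Now replace the ideal kicks by the pulses of Lemma \ref{kick}, centred at $T$ and $2T$, with $\varepsilon=1/T$ and $R$ exceeding by one the largest $|p|$ on the support of $f$. Take sequences $\delta\to0$ and $S\to-3\sigma$ in $L^2$, and let $T\to\infty$ fast enough. Up to a uniform $o(1)$, the true phase obeys the formulas for $\Theta$, with $-3\sigma$ replaced by $S$ and $\theta_2$ by the true incoming phase $\theta_2'$.

By area preservation, $\theta_1$ and $\theta_2'$ have uniformly bounded probability densities. Hence $S+3\sigma$, evaluated at either of them, tends to zero in probability. So does $\theta_2'-\theta_2$, and therefore also $\sigma(\theta_2')-\sigma(\theta_2)$. The true phase thus differs from $\Theta(t)$ by a quantity tending to zero in probability, uniformly in $t$, while momenta change by $o(1)$. It follows that $|\dot A|+|b|\le q(f)+o(1)<\eta$ throughout. By (iii), the density at time $3T-s$ converges to $D_{-s}f$. \qed
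\end{pf}

With free streaming available in both directions, we can use the saturation argument of geometric control \cite{jurdjevic}, applied to densities in \cite{kps}. Here it must be carried out inside $\mathcal Q$.

\begin{lem}\label{flows}
Let $\Phi_s$, $0\le s\le1$, be the flow of a real Hamiltonian which is either a combination of the functions $e^{i(n\theta+kp)}$, $n\in\mathbb Z$, $k\in\mathbb R$, or smooth, time-dependent and compactly supported. If $\Phi_sf\in\mathcal Q$ for all $s$, then $f\leadsto\Phi_1f$.
\end{lem}

\begin{pf}
Call an autonomous Hamiltonian {\it available} if the conclusion holds for all its real multiples. The path $\Phi_sf$ is compact in $L^1$, and $\mathcal Q$ is open in $\mathcal D$ for this distance. By (iii), products of maps whose partial products approximate the flow uniformly will therefore keep the density in $\mathcal Q$.

Let $\chi$ be smooth, complex and supported in $(-\ell,\ell)$. Apply successively $D_{-\ell}$, the field $\alpha\chi(t)$ on $[-\ell,\ell]$, and $D_{-\ell}$. For small real $\alpha$, this is allowed by Lemma \ref{echo}, since $|b|\le q(f)+o(1)$ during the pulse. Up to $O(\alpha^2)$, the resulting map is the time-$\alpha$ flow of
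\begin{equation*}
G_\chi=-2\,{\rm Re}\Big(e^{i\theta}\int\chi(t)e^{ipt}dt\Big).
\end{equation*}
Iterating $O(1/|\alpha|)$ times shows that $G_\chi$ is available. Concentrating $\chi$ at $t=k$, we obtain the real and imaginary parts of $e^{i(\theta+kp)}$.

By the Trotter and commutator formulas, sums and Poisson brackets of available trigonometric polynomials are available. Since
\begin{equation*}
\{e^{i(n\theta+kp)},e^{i(n'\theta+k'p)}\}=(n'k-nk')\,e^{i((n+n')\theta+(k+k')p)},
\end{equation*}
all modes are generated from those with $n=\pm1$. A smooth compactly supported function, made periodic in $p$ with a large period, is a $C^2$ limit of trigonometric polynomials, so it is available too. A time-dependent Hamiltonian is treated by freezing it on short intervals. \qed
\end{pf}

It remains to join two quiet beams by a path of quiet beams.

\begin{prop}\label{join}
If $f,g\in\mathcal D$ are equimeasurable and $q(f),q(g)<\eta/4$, then $f\leadsto g$.
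\end{prop}

\begin{pf}
Cut the cylinder at $\theta=\pi$ and enclose both supports in a rectangle. After discretizing the values of $f$ and $g$, their level sets can be matched by an area-preserving bijection of the rectangle. Any such map is an $L^2$ limit of time-one maps of smooth, time-dependent, divergence-free fields with compact support in the interior \cite{brenier}. In a rectangle these fields are Hamiltonian. So there are compactly supported Hamiltonian flows $\Phi_s$ with $\Phi_1f$ arbitrarily close to $g$ in norm. Fix one with $q(\Phi_1f)<\eta/4$. It suffices to prove that $f\leadsto\Phi_1f$.

The path $\Phi_sf$ may leave $\mathcal Q$. We correct it with the shear $Z_\lambda(\theta,p)=(\theta+\lambda\sin\Lambda p,\,p)$, which is the flow of $-\cos(\Lambda p)/\Lambda$. In terms of the Bessel functions ${\rm J}_m$, any density $\tilde f$ satisfies
\begin{equation*}
b(D_tZ_\lambda\tilde f)=\sum_m{\rm J}_m(\lambda)\,b(D_{t+m\Lambda}\tilde f).
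\end{equation*}
At most one $m$ has $|t+m\Lambda|<\Lambda/2$. Also, $b(D_t\tilde f)\to0$ as $|t|\to\infty$, uniformly on compact subsets of $L^1$, and $\sum_m|{\rm J}_m(\lambda)|$ is locally bounded. Hence, as $\Lambda\to\infty$,
\begin{equation*}
q(Z_\lambda\Phi_sf)\le\max_m|{\rm J}_m(\lambda)|\;q(\Phi_sf)+o(1),
\end{equation*}
uniformly for $s\in[0,1]$ and bounded $\lambda$. The maximum is at most one, and it is $O(\lambda^{-1/3})$ by van der Corput's lemma. Choose $\lambda_1$ for which it is below $\eta/4$, and then $\Lambda$ large. The three paths
\begin{equation*}
Z_\lambda f\ \ (\lambda:0\to\lambda_1),\qquad Z_{\lambda_1}\Phi_sf\ \ (s:0\to1),\qquad Z_\lambda\Phi_1f\ \ (\lambda:\lambda_1\to0)
\end{equation*}
lie in $\mathcal Q$. The second is generated by a compactly supported Hamiltonian. Lemma \ref{flows} applies to each of them. \qed
\end{pf}

{\it Proof of Theorem \ref{main}.} By Proposition \ref{quiet}, an admissible control leads from $(f_0,A_0)$ to some $(f,0)$ with $q(f)<\eta/4$. Apply the same proposition to the time-reversed target. By (ii), we find $(g,0)$ with $q(g)<\eta/4$, from which an admissible control leads exactly to $(f_1,A_1)$. The densities $f$ and $g$ are equimeasurable. By Proposition \ref{join}, we can go from $(f,0)$ arbitrarily close to $(g,0)$, and (iv) concludes the proof. \qed

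\section{The optimal macro-particle}\label{sec4}

We measure the macro-particle by the fraction $\mathcal N$ of the beam inside the separatrix of the instantaneous pendulum, that is, in the region
\begin{equation*}
E=\tfrac12(p-\langle p\rangle)^2-2a\cos(\theta+\phi)<2a .
\end{equation*}
This region has area $16\sqrt{2a}$. Let $m(\Sigma)$ be the largest mass of $f_0$ contained in a set of area $\Sigma$. Under any Hamiltonian control,
\begin{equation}\label{bound}
\mathcal N\le m\big(16\sqrt{2a}\big).
\end{equation}

Let $F_a$ be the rearrangement of $f_0$ which is a nonincreasing function of $E_a=p^2/2-2a\cos\theta$. It minimizes $\int E_af$ among rearrangements \cite{gardner}. Set
\begin{equation*}
U_P(a)=\int E_aF_a+\tfrac12(P+a^2)^2 .
\end{equation*}
This function is continuous and grows at infinity. Every state equimeasurable with $f_0$ satisfies
\begin{equation}\label{split}
h=U_P(a)+X,\qquad X=\int Ef-\int E_aF_a\ge0 .
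\end{equation}
The ground-state energy at momentum $P$ is thus $\min U_P$. The next result states that this energy and the bound (\ref{bound}) are approached together, and permanently.

\begin{cor}\label{opt}
Let $(f_0,A_0)\in\mathcal D\times\mathbb C$ and $P_0\in\mathbb R$. There is a minimizer $a_*$ of $U_{P_0}$ with the following property. For all $\eta,\delta>0$, an admissible control vanishing after a finite time $T$ gives, for all $t\ge T$,
\begin{gather*}
|P-P_0|<\delta,\qquad h<\min U_{P_0}+\delta,\\
|a(t)-a_*|<\delta,\qquad\mathcal N(t)>m\big(16\sqrt{2a_*}\big)-\delta .
\end{gather*}
\end{cor}

\begin{pf}
The function $\min U_P-P^2/2$ is concave in $P$. Wherever it is differentiable, its derivative equals $a^2$ for every minimizer $a$, which is then unique. Choose such values $P_k\to P_0$, with minimizers $a_k$ converging to some $a_*$. This limit minimizes $U_{P_0}$.

For a large fixed $k$, apply Theorem \ref{main} with the target
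\begin{equation*}
f_1=F_{a_k}(\theta,\,p-P_k-a_k^2),\qquad A_1=a_k,
\end{equation*}
which has momentum $P_k$ and energy $\min U_{P_k}$. After time $T$, the quantities $P$ and $h$ are conserved, and they are as close to these values as we wish. By (\ref{split}) and uniqueness of the minimizer, $|a(t)-a_k|$ and $X(t)$ are arbitrarily small, uniformly for $t\ge T$.

Let $\Sigma_a(c)$ be the area of $\{E_a<c\}$, and $\mu(c)$ the mass in $\{E<c\}$. Then $X=\int[m(\Sigma_a(c))-\mu(c)]\,dc$, with a nonnegative integrand. Keeping only the interval $2a-\sqrt X\le c\le2a$, we get
\begin{equation*}
\mathcal N=\mu(2a)\ge m\big(\Sigma_a(2a-\sqrt X)\big)-\sqrt X .
\end{equation*}
The result follows by continuity of $m$ and $\Sigma$. \qed
\end{pf}

In FEL units, $P$ accounts for the physical energy of the beam and the radiation, up to sign. If $P_0$ is its initial value, the net energy supplied by the control is less than $\delta$.

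Consider now the waterbag, which is uniform on $|p|\le\Delta$. In the next statement, $f_0$ may be any of its rearrangements, such as the saturated state grown from a seed.

\begin{cor}\label{waterbag}
Let $f_0\in\mathcal D$ be equimeasurable with the waterbag, let $A_0\in\mathbb C$, and set $\Gamma=\sqrt2\,\Delta$.

(a) If $\Delta\le1$, then Corollary \ref{opt} with $P_0=0$ holds with $1-\frac23\Gamma<a_*^4\le1$ and $\mathcal N(t)>1-\delta$.

(b) If $\Gamma<1$, then for every $\eta>0$ there are $T,\zeta>0$ and an admissible control vanishing after $T$, all independent of $N$, with the following property. Any $N$-body state with $d_W(f,f_0)+|A-A_0|<\zeta$ evolves so that, for all $t\ge T$,
\begin{equation*}
|a-1|\le\sqrt\Gamma,\qquad|b|\ge1-\frac\Gamma{2a},\qquad\mathcal N\ge1-\frac\Gamma{4a}.
\end{equation*}
\end{cor}

\begin{pf}
The ellipse $p^2/2+\theta^2\le2\Gamma$ fits in the cylinder and has the area $4\pi\Delta$ of the waterbag. The mean of $p^2/2+\theta^2$ over it is $\Gamma$. Since $1-\cos\theta<\theta^2/2$ for $\theta\ne0$, we obtain $\int E_1F_1<\Gamma-2$, and so $\min U_0<\Gamma-3/2<0$.

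(a) As $U_0(0)>0$, we have $a_*>0$. This value also minimizes $a\mapsto\int E_aF_{a_*}+a^4/2$, whence $\int F_{a_*}\cos\theta=a_*^3\le1$. Therefore $U_0(a_*)\ge-\frac32a_*^4$, which gives $a_*^4>1-\frac23\Gamma$. For $\Delta\le1$ this implies $a_*>0.48$, and $16\sqrt{2a_*}>15>4\pi\Delta$. Hence $m(16\sqrt{2a_*})=1$.

(b) For every $N$, the uncontrolled dynamics conserves
\begin{equation*}
h-P+\tfrac32=\tfrac12\langle(p-1)^2\rangle+2a\langle1-\cos(\theta+\phi)\rangle+(a-1)^2 .
\end{equation*}
This quantity is smaller than $\Gamma$ at the target $f_1=F_1(\theta,p-1)$, $A_1=1$, and it is continuous for $d_W$. By Theorem \ref{main} and (iv), it is smaller than $\Gamma$ at time $T$, hence at all later times. The first two bounds follow at once. The third is Markov's inequality, since $E+2a\ge0$ and $\langle E+2a\rangle<\Gamma$. \qed
\end{pf}

The condition in (b) is met, with probability tending to one as $N\to\infty$, by particles drawn independently from $f_0$. For instance, $\Delta=0.01$ gives a bunching factor above $0.99$ and a trapped fraction above $99.5\%$, at all later times and however weak the signal.

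\section*{Conclusion}

We have shown that Liouville's theorem is the only obstruction to the approximate control of the self-consistent FEL model, even when the control is arbitrarily weak and acts only on the wave. The enlargement of the macro-particle found in \cite{source} for a test particle can thus be pushed to its upper bound in the full dynamics. The intensity is stabilized at the same time, and the control can then be removed.

The result has three limitations. The beam must have a bounded density, so its momentum spread may be arbitrarily small but not zero. Trapping is measured by the population of the resonance at each time, and we do not claim that exact invariant tori persist. Finally, the proof uses compactness and gives no estimate of the duration $T$ or of the tolerance $\zeta$. The inequality $|\dot h|\le2\eta$ shows only that $T$ must grow at least like $1/\eta$. Finding how far this duration can be reduced, and whether it can be made compatible with the length of an undulator, is the natural next problem.

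\end{document}
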